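# An elementary proof of Ilmanen's theorem on tangent flows of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilmanen proved that every tangent flow of a smooth mean curvature flow of surfaces in $\mathbf R^n$, with finite genus and bounded area ratios, is a branched immersed self-shrinker. We give a short proof of the full statement, including the bound on the exceptional set, the multiplicity formula and the topological conclusion. The proof uses no varifold theory, no graphical decomposition and no bubbling analysis. One application of Gauss–Bonnet shows that the sheets of a surface with small total curvature are discs of almost Euclidean area. Their conformal parametrizations then converge by classical arguments.

## 1. Introduction

### The theorem

Let $M_t$, $0\le t<T$, be a smooth mean curvature flow of properly immersed surfaces without boundary in $\mathbf R^n$. Thus it is given by immersions $F(\cdot,t):M\to\mathbf R^n$ with $\partial_tF=H$, and $F$ is proper on $M\times[0,t]$ for each $t<T$.

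For an immersed surface $\Sigma$ and a set $S\subset\mathbf R^n$, we write $\Sigma\cap S$ for the preimage of $S$ in $\Sigma$. Components, and areas $|\cdot|$, are taken in $\Sigma$. Assume that

$$|M_0\cap B_r(x)|\le D\pi r^2\quad\text{for all }x,r,\qquad g:=\operatorname{genus}(M)<\infty. \tag{1}$$

The genus of a compact surface with $c$ components and $h$ boundary circles is defined by $\chi=2c-2\,\mathrm{genus}-h$. For a noncompact surface we take the supremum over compact subsurfaces. Genus is monotone under inclusion and additive on disjoint unions. We do not assume orientability.

Fix $y\in\mathbf R^n$ and $\lambda_j\downarrow0$, and put $M^j_t=\lambda_j^{-1}(M_{T+\lambda_j^2t}-y)$. A *weak blowup*, or tangent flow, $\{\nu_t\}_{t<0}$ is a limit of the area measures of the $M^j_t$ as Radon measures. It suffices to study $\nu=\nu_{-1}$, because replacing $\lambda_j$ by $\lambda_j\sqrt{-t}$ moves time $t$ to time $-1$.

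For a conformal immersion $f$ of a plane domain, the shrinker equation $H+x^\perp/2=0$ reads

$$\Delta f=\mathcal B(f):=\tfrac12\sum_{i=1}^2(f\cdot\partial_if)\,\partial_if-\tfrac14|\nabla f|^2f. \tag{2}$$

This is the harmonic map equation for the metric $e^{-|x|^2/4}dx^2$. A *branched shrinker* is a smooth, weakly conformal map from a surface with a conformal structure to $\mathbf R^n$ which solves (2) in conformal coordinates and is nonconstant on each component.

**Theorem** (Ilmanen [I1], Theorem 1, in the precise form of its §4). *There are a locally finite set $Q\subset\mathbf R^n$, a surface $X$ of genus at most $g$, and a proper branched shrinker $\iota:X\to\mathbf R^n$ with image $\operatorname{spt}\nu$, which is an immersion outside $\iota^{-1}(Q)$. Moreover:*

1. *$\#(Q\cap B_R)\le C(D)(R^2+1+g)$ for all $R>0$.*
2. *$\nu$ is the area measure of $\iota$. In particular, $\#\iota^{-1}(x)=\lim_{r\to0}\nu(B_r(x))/\pi r^2$ for $x\notin Q$.*
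3. *There are $j_k\to\infty$, $t_{j_k}\to-1$, $R_k\to\infty$, and $r_{k,q}\to0$ for each $q\in Q$, such that*
$$M^{j_k}_{t_{j_k}}\cap\Big(B_{R_k}\setminus\bigcup_{q\in Q\cap B_{R_k}}\bar B_{r_{k,q}}(q)\Big)$$
*has smooth boundary and is diffeomorphic to $\iota^{-1}(B_{R_k}\setminus Q)$.*

In §7 we also deduce Ilmanen's corollary that $\operatorname{spt}\nu$ is smooth for embedded flows in $\mathbf R^3$.

### Previous work

Ilmanen's proof [I1, I2] begins with Huisken's monotonicity formula and a local Gauss–Bonnet estimate. It then invokes Simon's graphical decomposition lemma [Si], Allard's compactness and regularity theorems [Al], an analysis of annular ends, and Gulliver's removable singularity theorem [Gu]. I know of no other proof of the full theorem.

Sun [Su] follows this route in closed manifolds. In a higher-dimensional version for embedded hypersurfaces, Han and Wang [HW] replace Simon's lemma by the construction of a local mean curvature flow, and then apply Allard's theorem. For closed embedded surfaces in $\mathbf R^3$, the multiplicity is now known to be one, by Bamler and Kleiner [BK]. The second proof of that result, by Sun, Wang and Xue [SWX], takes Ilmanen's theorem as an input.

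Conformal parametrizations have been used for related compactness problems. Chen and Li [CL] construct bubble trees for closed surfaces, and Sun and Zhou [SZ] treat surfaces of small total curvature.

### What is new

The theorem is Ilmanen's, and the contribution here is the proof. We keep his choice of good time slices and his curvature estimate, and we reprove both (§2 and Lemma 1). The deep ingredients are replaced as follows.

| In [I1] | Here |
|---|---|
| Simon's decomposition lemma and its area corollary | Gauss–Bonnet on one component (Lemma 3) |
| Allard's compactness and regularity theorems | Uniformization and the isoperimetric inequality (Lemma 4) |
| The annulus lemma and Gulliver's theorem | Uniformization and a cutoff function (§5.3) |

There are two small by-products. The constant in (i) is independent of $n$. Also, away from $Q$ the slices converge as parametrized surfaces, locally uniformly and in $W^{1,2}$ (Lemma 5).

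The computation in Lemma 3 is a local version of one familiar from Chern–Osserman inequalities [GP, CY]. Lemma 4 uses the classical methods of Morrey and Courant–Lebesgue. The patching in Lemma 5 is the usual one from Cheeger–Gromov compactness.

### Classical results used

We use Huisken's formula (stated in §2), the Gauss–Bonnet theorem, Fenchel's inequality $\int|k|\,d\ell\ge2\pi$ for closed curves in $\mathbf R^n$, and the following four textbook facts. Here $\mathbb D$ is the open unit disc.

**(A) Uniformization** [AS]. The interior of a compact Riemannian disc is conformally equivalent to $\mathbb D$. A connected Riemannian surface of genus zero without boundary is conformally equivalent to an open subset of $S^2$.

**(B) Morrey's growth lemma** [Mo, Theorem 3.5.2]. A locally uniform bound $\int_{|w-z|<t}|\nabla f|^2\le Ct^{2\gamma}$, with $0<\gamma<1$, gives a locally uniform $\gamma$-Hölder bound for $f$.

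**(C) Regularity** [He, §1.5]. Continuous weakly harmonic maps are smooth. In particular, continuous $W^{1,2}_{\rm loc}$ weak solutions of (2) are smooth.

**(D) The Hartman–Wintner expansion** [HaW]. Near any point $z_0$, a branched shrinker satisfies
$$f(z)=f(z_0)+\operatorname{Re}\big(c\,(z-z_0)^m\big)+o(|z-z_0|^m),$$
where $m\ge1$, $c\in\mathbf C^n\setminus\{0\}$ and $c\cdot c=0$. The expansion may be differentiated once. Its leading term covers a plane conformally $m$ times, and $z_0$ is a branch point exactly when $m\geq2$.

## 2. Choosing time slices

Let $\Phi=(4\pi(s-t))^{-1}e^{-|x-z|^2/4(s-t)}$. For compactly supported $\psi$, Huisken's formula ([Hu], [Ec, Ch. 4]), which holds in any codimension, is
$$\frac d{dt}\int_{M_t}\psi\Phi=\int_{M_t}\Phi\,\Big(\frac{d}{dt}-\Delta\Big)\psi-\int_{M_t}\psi\Phi\,\Big|H+\frac{(x-z)^\perp}{2(s-t)}\Big|^2 .$$
Take Brakke's cutoff $\psi=(1-(|x|^2+4t)/R^2)_+^3$. It is a convex function of a solution of the heat equation on $M_t$, so the first term on the right is nonpositive. Integrating in time and letting $R\to\infty$ gives, by (1),
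$$\int_{M_t}\Phi+\int_0^t\!\!\int_{M_\tau}\Phi\,\Big|H+\frac{(x-z)^\perp}{2(s-\tau)}\Big|^2\le\int_{M_0}\Phi\le D .$$

With $s=t+r^2$, this yields $|M_t\cap B_r(z)|\le\Lambda r^2$, where $\Lambda=4\pi e^{1/4}D$.

With $(z,s)=(y,T)$, it shows that the double integral converges as $t\to T$. After rescaling, there are therefore positive numbers $\delta_j\to0$ with
$$\int_{-1}^{-1/2}\!\!\int_{M^j_t}e^{-|x|^2/2}\,\Big|H-\frac{x^\perp}{2t}\Big|^2\le\delta_j^2 .$$
Choose $t_j\in[-1,-1+\delta_j]$ at which the inner integral is at most $\delta_j$. Let $F_j:\Sigma_j\to\mathbf R^n$ be the immersion $M^j_{t_j}$. Then $\Sigma_j$ has genus $g$, and

$$|\Sigma_j\cap B_r(x)|\le\Lambda r^2\ \text{ for all }x,r,\qquad \int_{\Sigma_j\cap B_R}|H+\tfrac12x^\perp|^2\to0\ \text{ for all }R. \tag{3}$$

The area measures of $\Sigma_j$ still converge to $\nu$. Indeed, for $\varphi\in C_c^1(\mathbf R^n)$ we have $\frac d{dt}\int_{M^j_t}\varphi=\int_{M^j_t}(D\varphi\cdot H-\varphi|H|^2)$. By the bounds above, the integral of this over $[-1,t_j]$ is $O(\delta_j)$.

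The flow plays no further role. We pass to subsequences without relabelling.

## 3. Two applications of Gauss–Bonnet

In this section $\Sigma$ is a properly immersed surface of genus at most $g$, with $|\Sigma\cap B_r(x)|\le\Lambda r^2$ for all $x,r$. Recall that $2K=|H|^2-|A|^2$ and $|H|^2\le2|A|^2$.

Fix $a\in\mathbf R^n$ and let $r$ be a regular value of $\rho=|x-a|$ on $\Sigma$. On the curve $\Gamma_r=\{\rho=r\}$, let $d\ell$ be arclength and put $dm=d\ell/|\nabla\rho|\geq d\ell$. The coarea formula gives
$$\int\Big(\int_{\Gamma_r}h\,dm\Big)dr\le\int_\Sigma h\qquad\text{for }h\ge0.$$

Let $\tau$ be a unit tangent to $\Gamma_r$. The curvature vector of $\Gamma_r$ in $\mathbf R^n$ is $k=A(\tau,\tau)-k_g\nabla\rho/|\nabla\rho|$. Differentiating $|x-a|^2=r^2$ twice along $\Gamma_r$ gives $1+(x-a)\cdot k=0$, that is,
$$r|\nabla\rho|\,k_g=1+(x-a)\cdot A(\tau,\tau).$$
Consequently

$$k_g\,d\ell\ge\Big(\frac1r-|A|\Big)dm,\qquad |k|\,d\ell\le\Big(\frac1r+2|A|\Big)dm. \tag{4}$$

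The first application, and its method of proof, are Ilmanen's.

**Lemma 1.** *There is an absolute constant $C$ such that*
$$\int_{\Sigma\cap B_R}|A|^2\le2\int_{\Sigma\cap B_{2R}}|H+\tfrac12x^\perp|^2+16\pi g+C\Lambda(R^2+1).$$

*Proof.* Take $a=0$. If $\Gamma_r$ has $h$ components, then $\chi(\Sigma\cap\bar B_r)\ge-2g-h$. Also $2\pi h\le\int_{\Gamma_r}|k|\,d\ell$ by Fenchel's inequality. Gauss–Bonnet therefore gives
$$\int_{\Sigma\cap B_r}(|A|^2-|H|^2)=-4\pi\chi+2\int_{\Gamma_r}k_g\,d\ell\le8\pi g+4\int_{\Gamma_r}|k|\,d\ell .$$
Let $\zeta(r)=\min\{1,(2-r/R)_+\}$. Multiply by $-(\zeta^2)'=2\zeta/R$, integrate over $R<r<2R$, and use (4):
$$\int\zeta^2(|A|^2-|H|^2)\le8\pi g+\frac8R\int\zeta\Big(\frac1R+2|A|\Big)\le8\pi g+\frac12\int\zeta^2|A|^2+C\Lambda .$$
Finally, $|H|^2\le|H+\frac12x^\perp|^2-H\cdot x$, and
$$-\int\zeta^2H\cdot x=\int\operatorname{div}_\Sigma(\zeta^2x)\le2\int\zeta^2\le8\Lambda R^2.\qquad\square$$

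Next is a case of the Michael–Simon inequality [MS]. We include the short two-dimensional proof, which is due to L. Simon.

**Lemma 2.** *If $\Omega$ is a compact immersed surface with boundary length $L$ and $\int_\Omega|A|^2\le1$, then $|\Omega|\le L^2$.*

*Proof.* Let $\beta$ be the measure $|H|\,d\mathrm{area}$ plus arclength on $\partial\Omega$. The divergence theorem gives $\int_\Omega\operatorname{div}_\Omega V\le\int|V|\,d\beta$. With $\rho=|x-a|$, we have
$$\operatorname{div}_\Omega\frac{x-a}{\rho^2+\delta^2}\ge\frac{2\delta^2}{(\rho^2+\delta^2)^2},\qquad \operatorname{div}_\Omega\frac{x-a}{\sqrt{\rho^2+\delta^2}}\ge\frac1{\sqrt{\rho^2+\delta^2}} .$$
Let $\delta\to0$. The first field gives $2\pi\le\int|x-a|^{-1}d\beta(x)$ for every interior point $a$ of $\Omega$. The second gives $\int_\Omega|x-a|^{-1}\le\beta(\Omega)$ for every $a\in\mathbf R^n$. Integrate the first inequality over $a\in\Omega$, and apply Fubini and the second:
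$$\sqrt{2\pi|\Omega|}\le\beta(\Omega)\le L+\sqrt{2|\Omega|}.$$
Since $\sqrt{2\pi}-\sqrt2>1$, the lemma follows. $\square$

Call a component of $\Sigma\cap B_{2s}(a)$ that meets $B_s(a)$ a *sheet over $B_s(a)$*. The next lemma is the key step.

**Lemma 3.** *There is $\varepsilon=\varepsilon(\Lambda)\in(0,1]$ such that the following hold whenever $\int_{\Sigma\cap B_{4s}(a)}|A|^2\le\varepsilon$.*

*(a) Each sheet over $B_s(a)$ has area at least $s^2/4$. Hence there are at most $16\Lambda$ sheets.*

*(b) For some regular value $r\in(3s,4s)$, every component $U$ of $\Sigma\cap\bar B_r(a)$ that meets $B_s(a)$ is a closed disc, and $|U|\le17\pi s^2$.*

*Proof.* (a) Let the sheet $V$ pass through $b\in B_s(a)$, and put $v(t)=|V\cap B_t(b)|>0$ for $0<t<s$. The coarea formula and Lemma 2 give $v'\ge\sqrt v$ almost everywhere. Since $v$ is nondecreasing, $v(t)\ge t^2/4$.

(b) By Cauchy–Schwarz, $\int_{\Sigma\cap B_{4s}(a)}|A|\le4s\sqrt{\Lambda\varepsilon}$. So some regular value $r\in(3s,4s)$ satisfies $\int_{\Gamma_r}|A|\,dm\le4\sqrt{\Lambda\varepsilon}$.

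The divergence theorem for the field $x-a$ on $U$ gives
$$\frac{2|U|}{r^2}\le\frac{m(\partial U)}r+\frac1r\int_U|H|\le\frac{m(\partial U)}r+2\sqrt{\Lambda\varepsilon}.$$
By (4) and Gauss–Bonnet,
$$\frac{m(\partial U)}r\le\int_{\partial U}k_g\,d\ell+4\sqrt{\Lambda\varepsilon}\le2\pi\chi(U)+\frac\varepsilon2+4\sqrt{\Lambda\varepsilon}.$$
Choose $\varepsilon$ with $\varepsilon/2+6\sqrt{\Lambda\varepsilon}<1/32$. Since $U$ contains a sheet, $|U|\ge s^2/4\geq r^2/64$. Therefore
$$\frac1{32}\le\frac{2|U|}{r^2}<2\pi\chi(U)+\frac1{32}.$$
Thus $\chi(U)>0$. Since $U$ is connected, and $\partial U\neq\emptyset$ by Lemma 2, $U$ is a disc. Then $\chi(U)=1$, and $|U|\le(\pi+\frac1{64})r^2\le17\pi s^2$. $\square$

We now return to the sequence $\Sigma_j$. By (3) and Lemma 1, a subsequence of the measures $(F_j)_*(|A|^2\,d\mathrm{area})$ converges to a Radon measure $\sigma$, with $\sigma(B_R)\le16\pi g+C\Lambda(R^2+1)$. Define
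$$Q=\{x:\sigma(\{x\})\ge\varepsilon\}.$$
This set satisfies (i).

Call $B_s(a)$ *good* if $\sigma(\bar B_{4s}(a))<\varepsilon$. Every sufficiently small ball about a point outside $Q$ is good. On a good ball, Lemma 3 applies to $\Sigma_j$ for all large $j$.

## 4. Convergence of sheets

**Lemma 4.** *There is a fixed closed disc $\mathbb D_0\subset\mathbb D$ with the following property. Let $V_j\subset\Sigma_j$ be sheets over a good ball $B_s(a)$. For large $j$ there are conformal embeddings $\phi_j:\mathbb D\to\Sigma_j$ with $V_j\subset\phi_j(\mathbb D_0)$. A subsequence of $f_j=F_j\circ\phi_j$ converges, locally uniformly and in $W^{1,2}_{\rm loc}$, to a smooth conformal immersion $f:\mathbb D\to\mathbf R^n\setminus Q$ solving (2).*

*Proof.* Let $U_j\supset V_j$ be the disc from Lemma 3. By (A), there is a conformal diffeomorphism $\phi_j$ from $\mathbb D$ onto its interior, with $\phi_j(0)\in V_j$. The area element $J_j=\frac12|\nabla f_j|^2$ satisfies $\int_{\mathbb D}J_j\le17\pi s^2$.

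*The sheet stays away from $\partial\mathbb D$.* Suppose that $\phi_j(z)\in V_j$ and $|z|>\frac12$. For $1-|z|<t<|z|$, the circle $C_t$ of radius $t$ about $z$ meets both $\partial\mathbb D$ and the connected set $\phi_j^{-1}(V_j)$. Along an arc of $C_t\cap\mathbb D$, the function $|f_j-a|$ therefore passes from below $2s$ to above $3s$. By Cauchy–Schwarz, $s^2\le2\pi t\int_{C_t\cap\mathbb D}J_j$. Dividing by $t$ and integrating gives
$$\log\frac{|z|}{1-|z|}\le34\pi^2 .$$
This inequality defines $\mathbb D_0$.

*Uniform convergence.* Fix $z\in\mathbb D$, and let $e(t)=\int_{|w-z|<t}J_j$ for $t<1-|z|$. Lemma 2 and Cauchy–Schwarz give $e(t)\le2\pi t\,e'(t)$. So $t^{-1/(2\pi)}e(t)$ is nondecreasing, and (B) applies uniformly in $j$. A subsequence of $f_j$ thus converges locally uniformly to a continuous map $f$. Its image lies in $\bar B_{4s}(a)$, which misses $Q$.

*Strong convergence.* We have
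$$\Delta f_j=J_jH=\mathcal B(f_j)+J_j\,(H+\tfrac12x^\perp).$$
The last term tends to $0$ in $L^1(\mathbb D)$ by (3). In particular, $\Delta f_j$ is bounded in $L^1$. For $w=f_j-f_l$ and $\zeta\in C_c^\infty(\mathbb D)$,
$$\int\zeta|\nabla w|^2=\int\big(\tfrac12|w|^2\Delta\zeta-\zeta\,w\cdot\Delta w\big)\to0\qquad\text{as }j,l\to\infty.$$
Hence $f_j\to f$ in $W^{1,2}_{\rm loc}$, and $f$ is a weakly conformal weak solution of (2). It is smooth by (C). It is nonconstant because $\int_{\mathbb D_0}J_j\ge|V_j|\ge s^2/4$.

*There are no branch points.* Suppose that $m\ge2$ in (D) at some point $z_0$, and put $b=f(z_0)\notin Q$. For small $t$, the ball $B_t(b)$ is good. By (D), $f$ maps some closed disc about $z_0$ into $B_{3t}(b)$ with area
$$(9m\pi-o(1))\,t^2>17\pi t^2 .$$
For large $j$, the image of this disc under $\phi_j$ is a connected subset of $\Sigma_j\cap B_{3t}(b)$ that meets $B_t(b)$ and has area greater than $17\pi t^2$. This contradicts Lemma 3(b). $\square$

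## 5. The limit surface

### 5.1. Gluing the discs

Cover $\mathbf R^n\setminus Q$ by countably many good balls. Apply Lemma 4 to all their sheets, and pass to a diagonal subsequence. We obtain countably many sequences of charts $\phi_{\alpha,j}:\mathbb D\to\Sigma_j$, each defined for large $j$, with $f_{\alpha,j}=F_j\circ\phi_{\alpha,j}\to f_\alpha$. For every open set $O\Subset\mathbf R^n\setminus Q$, there is a finite set $I$ of indices with

$$\Sigma_j\cap O\subset\bigcup_{\alpha\in I}\phi_{\alpha,j}(\mathbb D_0)\qquad\text{for large }j. \tag{5}$$

Define a distance on $\Sigma_j$ by
$$d_j(p,p')=\min\{1,\ \inf_\gamma\operatorname{diam}F_j(\gamma)\},$$
where $\gamma$ runs over paths from $p$ to $p'$. Pull $d_j$ back by the charts to the disjoint union of copies of $\mathbb D$. The pullbacks are locally equicontinuous, so a subsequence converges locally uniformly to a pseudometric $d$.

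Let $X^\circ$ be the quotient metric space, and let $c_\alpha:\mathbb D\to X^\circ$ be the natural continuous maps. Since $d_j(p,p')\ge\min\{1,|F_j(p)-F_j(p')|\}$, there is a continuous map $\iota:X^\circ\to\mathbf R^n\setminus Q$ with $\iota\circ c_\alpha=f_\alpha$.

We claim that the $c_\alpha$ form a conformal atlas. Let $E\subset\mathbb D$ be any closed disc, with centre $w$, on which $f_\beta$ is an embedding. A path from $\phi_{\beta,j}(w)$ that leaves $\phi_{\beta,j}(E)$ must cross $\phi_{\beta,j}(\partial E)$. Since $f_\beta(w)\notin f_\beta(\partial E)$, there is $\delta>0$ such that, for large $j$,

$$\phi_{\beta,j}(E)\ \text{ contains the $d_j$-ball of radius $\delta$ about }\phi_{\beta,j}(w). \tag{6}$$

This has two consequences.

- If $c_\beta(w')=c_\beta(w)$, then $w'\in E$ by (6), and so $w'=w$. Thus $c_\beta$ is injective.
- Suppose that $d(c_\alpha(z),c_\beta(w))<\delta$. For large $j$, the transition map $\tau_j=\phi_{\beta,j}^{-1}\circ\phi_{\alpha,j}$ maps a fixed disc about $z$ into $E$. Since $f_{\beta,j}\circ\tau_j=f_{\alpha,j}$, the $\tau_j$ converge uniformly to $\tau=(f_\beta|_E)^{-1}\circ f_\alpha$, and $c_\beta\circ\tau=c_\alpha$. The convergence is smooth, because each $\tau_j$ is holomorphic or antiholomorphic.

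The second point shows that $c_\beta(E)$ contains a neighbourhood of $c_\beta(w)$. So the $c_\beta$ are open embeddings with smooth conformal transition maps, as claimed.

Thus $X^\circ$ is a surface, and $\iota$ is a conformal immersion solving (2). Passing to the limit in (5) gives $\iota^{-1}(O)\subset\bigcup_{\alpha\in I}c_\alpha(\mathbb D_0)$. Hence $\iota:X^\circ\to\mathbf R^n\setminus Q$ is proper.

### 5.2. Comparison with the slices

**Lemma 5.** *Let $O\Subset\mathbf R^n\setminus Q$ be open. For large $j$ there are smooth embeddings $\psi_j:\iota^{-1}(O)\to\Sigma_j$ such that $F_j\circ\psi_j\to\iota$ uniformly and in $W^{1,2}$. For each compact $S\subset O$, the image of $\psi_j$ eventually contains $\Sigma_j\cap S$.*

*Proof.* We average the maps $c_\alpha\circ\phi_{\alpha,j}^{-1}$, with $\alpha\in I$ as in (5). Embed $X^\circ$ in a Euclidean space, and let $P$ be a smooth retraction of a neighbourhood onto it. Choose an open disc $\mathbb D_1$ with $\mathbb D_0\subset\mathbb D_1\Subset\mathbb D$. Choose $0\le\zeta\in C_c^\infty(\mathbb D)$ equal to $1$ near $\overline{\mathbb D}_1$. Extending each term by zero, put
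$$\pi_j=P\left(\frac{\sum_{\alpha\in I}(\zeta c_\alpha)\circ\phi_{\alpha,j}^{-1}}{\sum_{\alpha\in I}\zeta\circ\phi_{\alpha,j}^{-1}}\right).$$

Read this formula in a chart $\beta\in I$, near a point $w\in\overline{\mathbb D}_1$. If $c_\beta(w)\in c_\alpha(\mathbb D)$, the transition maps in the $\alpha$-terms converge smoothly. Otherwise $c_\beta(w)$ has positive distance from $c_\alpha(\operatorname{spt}\zeta)$, and the $\alpha$-terms vanish near $w$ for large $j$. Therefore

$$\pi_j\circ\phi_{\beta,j}\to c_\beta\quad\text{smoothly near }\overline{\mathbb D}_1. \tag{7}$$

For large $j$, it follows that $\pi_j$ is a local diffeomorphism on $\bigcup_{I}\phi_{\alpha,j}(\mathbb D_1)$, and that its image contains $\bigcup_Ic_\alpha(\mathbb D_0)\supset\iota^{-1}(O)$.

It is also injective there. Otherwise, along a subsequence, distinct points $\phi_{\alpha,j}(z_j)$ and $\phi_{\beta,j}(w_j)$ have the same image, with $z_j\to z$ and $w_j\to w$. Then $c_\alpha(z)=c_\beta(w)$. In the chart $\beta$, the two points are $\tau_j(z_j)$ and $w_j$. Both tend to $w$, which contradicts (7).

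Take $\psi_j=\pi_j^{-1}$. The convergence follows from (7) and Lemma 4. The last assertion follows from (5), since $\iota\circ\pi_j-F_j\to0$ uniformly. $\square$

Every compact subsurface of $X^\circ$ therefore embeds in some $\Sigma_j$, so $X^\circ$ has genus at most $g$. The area elements of $F_j\circ\psi_j$ converge in $L^1$, so $\nu$ agrees with the area measure of $\iota$ outside $Q$. Finally, (3) gives $\nu(B_r(x))\le\Lambda r^2$, so $\nu(Q)=0$. Thus $\nu$ is the area measure of $\iota$.

### 5.3. Filling the punctures

Fix $q\in Q$. The genus of $X^\circ$ is attained on a compact subsurface, whose complement has genus zero. We can therefore choose a regular value $r$ of $|\iota-q|$ so small that:

- $\bar B_r(q)\cap Q=\{q\}$;
- $\iota^{-1}(\bar B_r(q))$ has genus zero;
- $\Delta|x-q|^2=4-x^\perp\cdot(x-q)>0$ on $\iota^{-1}(\bar B_r(q))$.

Let $W$ be a component of $\iota^{-1}(\bar B_r(q))$. By properness, $\partial W$ consists of finitely many circles. Cap them with discs and extend the metric arbitrarily. By (A), the resulting surface is conformally $S^2\setminus Z$ for some compact set $Z$.

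Removing the closed caps from $S^2$ leaves the connected open set $G=\operatorname{int}W\cup Z$. Define $f=\iota$ on $\operatorname{int}W$ and $f=q$ on $Z$. The map $f$ is continuous, because $W\cap\{|\iota-q|\ge\delta\}$ is compact for each $\delta>0$.

Let $\eta_\delta=\min\{1,(|f-q|/\delta-1)_+\}$, which vanishes near $Z$. The maps $q+\eta_\delta(f-q)$ converge uniformly to $f$ as $\delta\to0$. Their gradients are bounded by $3|\nabla\iota|\mathbf 1_W\in L^2$ and converge pointwise. Hence $f\in W^{1,2}(G)$, with $\nabla f=\mathbf 1_W\nabla\iota$.

For $\varphi\in C_c^\infty(G)$, test (2) on $W$ with $\eta_\delta\varphi$. The term containing $\nabla\eta_\delta$ is bounded by a constant times
$$\int|\nabla\eta_\delta|\,|\nabla f|\le\frac2\delta\,\nu(B_{2\delta}(q))\le8\Lambda\delta\to0 .$$
So $f$ is a weakly conformal weak solution of (2) on $G$. It is smooth by (C). By (D), the compact set $Z=f^{-1}(q)$ is discrete, hence finite. Thus $W\cup Z$ is a compact surface to which $\iota$ extends as a branched shrinker.

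The maximum principle for $|f-q|^2$ shows that $\partial W\neq\emptyset$. Since $\iota^{-1}(\partial B_r(q))$ is compact, there are only finitely many components $W$.

Adjoin the finite sets $Z$ to $X^\circ$, for all $q$ and all $W$. We obtain a surface $X$ and a proper branched shrinker $\iota:X\to\mathbf R^n$, which is an immersion outside $\iota^{-1}(Q)$. Filling punctures changes neither the genus nor the area measure. So $X$ has genus at most $g$, (ii) holds, and the closed set $\iota(X)$ equals $\operatorname{spt}\nu$.

This proves all of the theorem except (iii).

## 6. Proof of (iii)

Lemma 5 supplies the diffeomorphisms. It remains to choose radii at which the spheres cut $\Sigma_j$ in the expected curves.

Fix a large regular value $R$ of $|\iota|$ with $Q\cap\partial B_R=\emptyset$, and fix a small $\delta>0$. Consider the outer shell $\{R\le|x|\le R+\delta\}$ and the inner shells $\{\delta\le|x-q|\le2\delta\}$, for $q\in Q\cap B_R$. By properness and (D), for small $\delta$:

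- the shells are disjoint and miss $Q$;
- $|\iota|$ has no critical value in $[R,R+\delta]$;
- $|\iota-q|$ has no critical value in $(0,2\delta]$.

Apply Lemma 5 with $O$ containing $\bar B_{R+\delta}\setminus\bigcup_{q\in Q\cap B_R}B_\delta(q)$.

Consider one shell, with centre $a$ and interval of radii $J$. Its preimage in $X$ is a finite union of cylinders $J\times S^1$, with coordinates $u=|\iota-a|$ and $\theta$. Orient each cylinder by $du\wedge d\theta$. On it, $u_j=|F_j\circ\psi_j-a|$ converges to $u$ uniformly and in $W^{1,2}$.

Let $j$ be large, and let $r$ be a regular value of $u_j$ in the middle third of $J$. Orient the circles of $\{u_j=r\}$ as the boundary of $\{u_j<r\}$. Their winding numbers around the cylinder sum to $1$. Call a circle *bad* if its winding number is at most $0$. Let $Z_j$ be the union of the bad circles over all such $r$; this is an open set.

By the coarea formula,
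$$\int_{Z_j}du_j\wedge d\theta=\int\Big(\int_{Z_j\cap\{u_j=r\}}d\theta\Big)dr\le0 .$$
Since $du_j\to du$ in $L^1$, we get $\int_{Z_j}du\wedge d\theta\to0$. The area elements converge in $L^1$, so also $|\psi_j(Z_j)|\to0$. Fenchel's inequality and (4) now give
$$2\pi\,\mathcal L^1\big(u_j(Z_j)\big)\le\int_{\psi_j(Z_j)}\Big(\frac1{|x-a|}+2|A|\Big)\to0,$$
where the limit follows from Cauchy–Schwarz and Lemma 1.

For large $j$, we can therefore choose in each shell a regular radius with no bad circle in any of its cylinders. Call these radii $R'$ and $r_q$. Each corresponding level set meets each cylinder in exactly one circle, of winding number $1$. An embedded circle of this kind is isotopic within the cylinder to a coordinate circle. Hence
$$\Sigma_j\cap\Big(B_{R'}\setminus\bigcup_q\bar B_{r_q}(q)\Big)\ \cong\ \iota^{-1}\Big(B_{R'}\setminus\bigcup_q\bar B_{r_q}(q)\Big)\ \cong\ \iota^{-1}(B_{R'}\setminus Q).$$
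The second diffeomorphism exists because $|\iota-q|$ is proper and has no critical values in $(0,2\delta]$. The surface on the left has smooth boundary because the radii are regular.

Now take $R\to\infty$ and $\delta\to0$, and at each stage take $j=j_k$ sufficiently large. This proves (iii) and completes the proof of the theorem. $\blacksquare$

## 7. The embedded case

**Corollary** (cf. [I1], Theorem 2). *If $n=3$ and the surfaces $M_t$ are embedded, then $\operatorname{spt}\nu$ is a smooth embedded surface.*

*Proof.* The map $\iota$ has no transverse self-intersection. Such an intersection would occur along an arc, and hence somewhere outside $Q$. It would then persist for the uniformly close maps $F_j\circ\psi_j$, which are injective.

Suppose that two pieces of $\iota$ are smooth graphs over the same disc and that they meet. The difference $w$ of their heights solves a linear elliptic equation, and $\nabla w=0$ wherever $w=0$. If $w\not\equiv0$, Hopf's boundary lemma gives a contradiction on a disc in $\{w\ne0\}$ that touches $\{w=0\}$. So the two graphs coincide.

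Near a branch point, (D) shows that the tangent planes converge. It also shows that projection to the limit plane makes a connected punctured neighbourhood into a finite cover of a punctured disc. By the previous paragraph, the set of points whose height is maximal in their fibre is both open and closed. The image is therefore a single $C^1$ graph. This graph solves the shrinker equation away from one point, hence weakly across that point, and so it is smooth.

By properness, near each of its points $\operatorname{spt}\nu$ is a finite union of smooth graphs through that point. These graphs are tangent there, and we have shown that they coincide. $\square$
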